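\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\baselinestretch}{1.2}

\def\End{\mathop{\rm End}\nolimits}
\def\Aut{\mathop{\rm Aut}\nolimits}
\def\hAut{\mathop{\rm hAut}\nolimits}
\def\Map{\mathop{\rm Map}\nolimits}
\def\Mod{\mathop{\rm Mod}\nolimits}
\def\Sp{\mathop{\rm Sp}\nolimits}
\def\id{\mathop{\rm id}\nolimits}
\def\gr{\mathop{\rm gr}\nolimits}
\def\colim{\mathop{\rm colim}\nolimits}
\def\BSU{\mathop{\rm BSU}\nolimits}
\def\BU{\mathop{\rm BU}\nolimits}
\def\U{\mathop{\rm U}\nolimits}
\def\GL{\mathop{\rm GL}\nolimits}
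\def\GBr{\mathop{\rm GBr}\nolimits}
\def\Br{\mathop{\rm Br}\nolimits}
\def\bS{\mathbb{S}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\one{{\bf 1}}

\begin{document}

\title{Severi--Brauer bundles for the generalized Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\baselinestretch}{1.0}
\begin{abstract}
By Serre's theorem, every element of the topological Brauer group becomes trivial on a bundle of projective spaces. We ask which higher twists of $K$-theory become trivial on a bundle of closed manifolds. We show that the analog of Serre's theorem is false, but that it fails only by a bounded factor. If $\tau$ is a $p$-primary torsion twist over a finite complex of dimension at most $2p+2$, then $p\tau$ is trivial on such a bundle. In higher dimensions one needs a further factor which depends only on the dimension. Over Moore spaces at all primes, and over arbitrary finite suspensions at large primes, the answer is complete: a torsion twist is trivial on a finite-dimensional bundle if and only if its higher part is divisible by every prime.
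\end{abstract}}

\tableofcontents

\subsection*{Introduction}

This paper is concerned with finite-dimensional geometry behind the higher twists of $K$-theory. We begin with the classical situation.

Let $X$ be a connected finite $CW$-complex. Serre proved that every torsion class in $H^3(X;\mathbb{Z})$ is the class of a bundle of matrix algebras \cite{Grothendieck}. The associated Severi--Brauer bundle $E\to X$ has fiber $\mathbb{C}P^{k-1}$, and the class vanishes on $E$. So the infinite-dimensional space $\mathbb{C}P^\infty$, which occurs in the definition of the twist, can be replaced by a closed manifold.

The general twists of $K$-theory are obtained by replacing $\mathbb{C}P^\infty$ with the space $\BU_\otimes$ of virtual line bundles. Atiyah and Segal raised the problem of describing them geometrically \cite{Atiyah}. With this problem in view, Ershov \cite{Ershov} introduced the generalized Brauer group $\GBr(X)$, which is the group of twists of finite order. Dadarlat and Pennig realized these twists by bundles of matrix algebras over infinite-dimensional $C^*$-algebras \cite{DP}. Ershov has recently described them by diagrams of matrix algebra bundles whose size is allowed to grow on the overlaps of a cover \cite{LAB,Size}. These constructions do not provide an analog of the Severi--Brauer bundle, that is, a single bundle with finite-dimensional fiber on which the twist vanishes.

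We study when such a bundle exists. The answer has two parts.

First, there is an obstruction, which has no classical counterpart (Theorem \ref{obstruction}). For instance, the generalized Brauer group of $S^4\cup_p e^5$ is $\mathbb{Z}/p\mathbb{Z}$, and its generator survives on every fibration with finite-dimensional fiber.

Secondly, the obstruction is small. For every twist $\tau$ of order a power of $p$ over a complex of dimension $d\leq 2p+2$ we construct a bundle of closed manifolds on which $p\tau$ vanishes. For arbitrary $d$ the same holds for $p\,c(d)\,\tau$, where $c(d)$ depends neither on the complex nor on the order of $\tau$ (Theorem \ref{existence}). This is the main result. The two parts together give a necessary and sufficient condition over Moore spaces and, at large primes, over all finite suspensions (Theorem \ref{classification}). Thus over $S^4\cup_{p^r}e^5$ exactly the multiples of $p$ in $\GBr=\mathbb{Z}/p^r\mathbb{Z}$ have Severi--Brauer bundles. We do not obtain a complete list of such twists for other spaces and primes.

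The known finite-dimensional constructions for twists of infinite order use cup products \cite{MMS}, which vanish on a suspension. Our construction is different. We show that the existence of the required bundle is equivalent to a problem of stable homotopy theory (Theorem \ref{criterion}), and solve this problem by rescaling the attaching maps of a cell module by powers of $p$.

The closest earlier negative results are those of Weingram on maps from $\Omega S^{2m+1}$ to Eilenberg--MacLane spaces \cite{Weingram} and of Murray and Stevenson on finite-dimensional bundle gerbes \cite{MS}. Our obstruction is in the same spirit. In the positive part we use Mather's trick with a circle \cite{Mather}, Wall's cell-attaching method \cite{Wall} and the fiber smoothing theorem of Casson and Gottlieb \cite{CG}. The filtered algebra of Section 3 is a Thom spectrum over the James construction, of the kind used in \cite{DHS}.

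\section{Splitting bundles}

In this section we define splitting bundles and find the obstruction to their existence. Throughout the paper $X$ is a connected finite $CW$-complex.

\subsection{Basic definition}

The space $\BU_\otimes$ is an infinite loop space \cite{Segal}, and as such it is the product $\mathbb{C}P^\infty\times\BSU_\otimes$. By a {\it twist} over $X$ we mean an element of the group
$$
\mathfrak{bu}^1_\otimes(X)=[X,\,{\rm B}\BU_\otimes]=H^3(X;\mathbb{Z})\oplus\mathfrak{bsu}^1_\otimes(X).
$$
Accordingly, a twist $\tau$ is the sum of its {\it classical part} $\tau^c$ and its {\it higher part} $\tau^h$. The generalized Brauer group \cite{Ershov} is the cokernel of $\mathfrak{bu}^0_\otimes(X;\mathbb{Q})\to\mathfrak{bu}^0_\otimes(X;\mathbb{Q}/\mathbb{Z})$. In other words, $\GBr(X)$ is the torsion subgroup of $\mathfrak{bu}^1_\otimes(X)$.

Put $K:=\BSU_\otimes$ and let $B$ be its classifying space. The only nonzero homotopy groups of $B$ are $\pi_{2m+1}(B)=\mathbb{Z}$ for $m\geq2$. Fix generators $\sigma_m$ of these groups. We have
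\begin{equation}\label{rational}
\mathfrak{bsu}^1_\otimes(X)\otimes\mathbb{Q}\cong\bigoplus_{m\geq2}H^{2m+1}(X;\mathbb{Q}),
\end{equation}
where $\sigma_m$ corresponds to the fundamental class of $S^{2m+1}$.

\begin{definition}
A fibration $f\colon E\to X$ with nonempty fiber {\it splits} a twist $\tau$ if $f^*\tau=0$. A twist is {\it splittable} if it is split by a locally trivial bundle whose fiber is a closed smooth manifold.
\end{definition}

The pull-back of a splittable twist is splittable. Taking fiber products, we see that the splittable twists form a subgroup. By Serre's theorem this subgroup contains $\Br(X)=H^3_{tors}(X;\mathbb{Z})$.

We shall use the following form of the closed fibre smoothing theorem of \cite{CG}. Let $E\to X$ be a fibration whose fiber is homotopy equivalent to a finite complex. Then for some torus $T^n$ the fibration $E\times T^n\to X$ is fiber homotopy equivalent to a bundle of compact smooth manifolds with boundary. Passing to the fiberwise boundary if it is nonempty, we obtain:

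\begin{lemma}\label{smoothing}
A twist which is split by a fibration with fiber homotopy equivalent to a finite complex is splittable.
\end{lemma}

Our basic examples are the Moore spaces
$$
X_{m,q}:=S^{2m}\cup_q e^{2m+1},\qquad m,\,q\geq2.
$$
Let $\kappa\colon X_{m,q}\to S^{2m+1}$ collapse the bottom cell. The cofiber sequence shows that the group of twists over $X_{m,q}$ is $\mathbb{Z}/q\mathbb{Z}$, with generator $\kappa^*\sigma_m$. All these twists have zero classical part.

\subsection{An obstruction to splitting}

We call a space {\it finite-dimensional} if it is homotopy equivalent to a finite-dimensional $CW$-complex, not necessarily compact. Recall the theorem of Adams and Priddy \cite{AP}: after localization at any prime, $\BSU_\otimes$ is equivalent as an infinite loop space to $\BSU$ with its Whitney sum structure.

\begin{theorem}\label{obstruction}
Suppose that $\tau$ is split by a fibration with finite-dimensional fiber. Then the map $\Omega\tau\colon\Omega X\to\BU_\otimes$ is zero on reduced rational homology. Moreover, for every prime $p$ the map $\Omega\tau^h\colon\Omega X\to K$ is zero on reduced $\mathbb{F}_p$-homology and on all reduced Morava $K$-theories $K(n)$, $n\geq1$.
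\end{theorem}
{\noindent\it Proof.\;}
Let $E\to X$ be the fibration and $F$ its fiber. Let $P\to X$ be the principal $K$-fibration classified by $\tau^h$. By assumption there is a map $E\to P$ over $X$. Comparing the two fiber sequences, we see that $\Omega\tau^h$ factors through $F$, hence through a finite skeleton of $K$.

Let $h$ be $H\mathbb{F}_p$ or $K(n)$. The image of $h_*(\Omega X)\to h_*(K)$ is then a subalgebra of the Pontryagin algebra which has finite rank over the graded field $h_*$. By the Adams--Priddy theorem,
$$
h_*(K)\cong h_*(\BSU)\subset h_*(\BU)=h_*[b_1,b_2,\ldots]
$$
as algebras. The powers of a nonconstant polynomial are linearly independent. Therefore the image is $h_*\cdot1$, as required.

The same argument applies to $\tau$ and rational homology, because $H_*(\BU_\otimes;\mathbb{Q})$ is a polynomial algebra.$\quad\square$

\begin{remark}
The Pontryagin algebra $H_*(\mathbb{C}P^\infty;\mathbb{F}_p)$ is a divided power algebra, so it is a union of finite-dimensional subalgebras. This is why the obstruction does not contradict Serre's theorem.
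\end{remark}

\section{A stable criterion}

In this section we show that the existence of a splitting bundle is a stable problem. We assume here that $X$ is simply connected, and put $d:=\dim X$. We fix a twist $\tau\colon X\to B$ and denote the corresponding principal $K$-fibration by $\pi\colon P\to X$. The space $P$ is simply connected.

\subsection{Reminder: Parametrized spectra}

For a space $Q$ let $\Sp^Q$ be the $\infty$-category of functors from $Q$ to spectra (see \cite{ABG}). The values of such a functor are its {\it stalks}. The constant functor with stalk the sphere spectrum $\bS$ is denoted by $\bS_Q$, and the stalkwise smash product by $\otimes$.

For a map $f$ the pull-back $f^*$ has a left adjoint $f_!$, which takes the colimit along the homotopy fibers of $f$. It satisfies base change and the projection formula. An object is {\it $a$-connective} if the homotopy groups of its stalks vanish in degrees less than $a$; the functor $f_!$ preserves this property. An object of $\Sp^X$ is {\it finite} if its stalks are finite spectra. Finite objects are dualizable.

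\begin{theorem}\label{criterion}
The twist $\tau$ is splittable if and only if there is a bounded below object $\cM\in\Sp^P$ such that the stalk of $\pi_!\cM$ is a finite spectrum having $\bS$ as a retract.
\end{theorem}

One direction is immediate. If $E\to X$ splits $\tau$ and has compact fiber $F$, choose a map $f\colon E\to P$ over $X$ and put $\cM:=f_!\bS_E$. The stalk of $\pi_!\cM$ is $\Sigma^\infty_+F$. The converse occupies the rest of the section.

\subsection{Approximations}

The aim is to imitate the inclusion of $\mathbb{C}P^{k-1}$ into $\mathbb{C}P^\infty$. This map is highly connected, and its source has dimension close to its connectivity.

\begin{definition}
Let $V\in\Sp^X$ be finite. An {\it $(a,b)$-approximation} of $V$ is a map $\cN\to\pi^*V$ in $\Sp^P$ with $a$-connective fiber, such that the stalk of $\pi_!\cN$ is a finite spectrum with cells of dimension at most $b$. We call $V$ {\it approximable} if there is $L\geq0$ such that $V$ has an $(N,N+L)$-approximation for every sufficiently large $N$.
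\end{definition}

\begin{lemma}\label{lifting}
Let $\cN\to\pi^*V$ be an $(a,b)$-approximation and $\cN'\to\pi^*V'$ an $(a',b')$-approximation with $a'\geq b+d$. Then every map $V\to V'$ is covered, up to homotopy, by a map $\cN\to\cN'$.
\end{lemma}
{\noindent\it Proof.\;}
The cofiber $C$ of $\cN'\to\pi^*V'$ is $(b+d+1)$-connective. It suffices to show that $[\cN,C]=0$. Since $P$ is simply connected, the Postnikov layers of $C$ are constant, with stalks $\Sigma^jHA_j$, $j>b+d$. Maps from $\cN$ to such a layer are maps from $\colim_P\cN=\colim_X\pi_!\cN$ to $\Sigma^jHA_j$. This colimit is a finite spectrum with cells of dimension at most $b+d$. Hence the mapping spectrum is $(j-b-d)$-connective. Passing to the limit over the Postnikov tower, we find that the mapping spectrum from $\cN$ to $C$ is $1$-connective.$\quad\square$

\begin{lemma}\label{cones}
Shifts of approximable objects and cofibers of maps between them are approximable.
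\end{lemma}
{\noindent\it Proof.\;}
The assertion about shifts is clear. Let $V\to V'$ be a map of approximable objects, with constants $L$ and $L'$. Choose an $(N,N+L)$-approximation of $V$ and an $(N',N'+L')$-approximation of $V'$, where $N'=N+L+d$. Cover the map by Lemma \ref{lifting} and take cofibers. The result is an $(N,\,N+L+L'+d+1)$-approximation.$\quad\square$

\begin{lemma}\label{induced}
If $\cM\in\Sp^P$ is bounded below and $U=\pi_!\cM$ is finite, then $U$ is approximable.
\end{lemma}
{\noindent\it Proof.\;}
Let $\alpha\colon P\times K\to P$ be the action and ${\rm pr}$ the projection to $P$. These two maps identify $P\times K$ with $P\times_XP$. By base change, $\alpha_!{\rm pr}^*\cM\simeq\pi^*U$.

Choose a $CW$-structure on $K$ with finite skeleta $K^{(n)}$. Let $\alpha_n$ be the restriction of $\alpha$ to $P\times K^{(n)}$ and put $\cN:=(\alpha_n)_!{\rm pr}^*\cM$. At a point $y\in P$ the natural map $\cN\to\pi^*U$ is
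$$
\colim_{k\in K^{(n)}}\cM_{yk^{-1}}\longrightarrow\colim_{k\in K}\cM_{yk^{-1}}.
$$
If $\cM$ is $(-e)$-connective, its fiber is $(n-e)$-connective. On the other hand, $\pi\alpha_n\simeq\pi\circ{\rm pr}$, so that $\pi_!\cN\simeq U\otimes\Sigma^\infty_+K^{(n)}$. The dimensions of the cells of its stalk exceed $n$ by at most a constant.$\quad\square$

\begin{lemma}\label{retract}
If $\cM$ is as in Theorem \ref{criterion}, then $\bS_X$ is a direct summand of an approximable object.
\end{lemma}
{\noindent\it Proof.\;}
Put $U:=\pi_!\cM$. For every finite $W$ the object $U\otimes W\simeq\pi_!(\cM\otimes\pi^*W)$ is approximable by Lemma \ref{induced}.

Let $\varepsilon\colon J\to\bS_X$ be the fiber of the unit $\bS_X\to U\otimes U^\vee$. Since $\bS$ is a retract of the stalk of $U$, the unit has a retraction on each stalk. So $\varepsilon$ is null on each stalk. Cover $X$ by $d+1$ open sets which are contractible in $X$. Then $\varepsilon$ is null on each of them, and the usual argument with relative products shows that $\varepsilon^{\otimes(d+1)}\colon J^{\otimes(d+1)}\to\bS_X$ is null.

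Thus $\bS_X$ is a summand of the cofiber of $\varepsilon^{\otimes(d+1)}$. This cofiber is an iterated extension of the objects $U\otimes U^\vee\otimes J^{\otimes i}$, $0\leq i\leq d$. It is approximable by Lemma \ref{cones}.$\quad\square$

\subsection{Construction of the bundle}

Now we complete the proof of Theorem \ref{criterion}. Let $V=\bS_X\oplus V'$ be approximable with constant $L$, and let $e\colon V\to V$ be the projection onto the first summand. Put $\Lambda:=\mathbb{Z}[z^{\pm1}]$. Choose a large $N$ such that
\begin{equation}\label{range}
n:=N+2L+d+1\quad\hbox{satisfies}\quad n+d+3<2N-1.
\end{equation}

\smallskip
{\noindent\it Step 1: removing the summand $V'$.}
Put $Q:=P\times S^1$. Let $T\in\Sp^{S^1}$ be the image of $\bS$ under $i_!$, where $i$ is the inclusion of a point. Its stalk is $\bigoplus_{\mathbb{Z}}\bS$. It has the shift automorphism $z$, and the cofiber of $z-1$ is $\bS_{S^1}$. The endomorphism
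$$
e\boxtimes z-\id\boxtimes\id\quad\hbox{of}\quad\pi^*V\boxtimes T\in\Sp^Q
$$
is $z-1$ on the first summand and $-1$ on the second one. So its cofiber is $\bS_Q$.

Choose an $(N,N+L)$-approximation $\cN_1$ and an $(N+L+d,\,N+2L+d)$-approximation $\cN_2$ of $V$. By Lemma \ref{lifting}, both $e$ and $\id$ are covered by maps $\cN_1\to\cN_2$. Hence the above endomorphism is covered by a map $\cN_1\boxtimes T\to\cN_2\boxtimes T$. Let $\cN$ be the cofiber of this map. We obtain a map $\cN\to\bS_Q$ whose fiber $D$ is $N$-connective.

The fiber of $Q\to X$ over $x$ is $K\times S^1$, and its universal cover is equivalent to $K$. The colimit of $\cN$ over this universal cover is the cofiber of a map
$$
\textstyle\bigoplus_{\mathbb{Z}}(\pi_!\cN_1)_x\longrightarrow\bigoplus_{\mathbb{Z}}(\pi_!\cN_2)_x
$$
which commutes with the deck transformations. Since $\Lambda$ is Noetherian, the homology groups of this colimit are finitely generated $\Lambda$-modules. They vanish in degrees greater than $n$.

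\smallskip
{\noindent\it Step 2: passing to spaces.}
Let $E\to Q$ be the fibration whose fiber $E_y$ is the homotopy fiber of $\Omega^\infty\cN_y\to\Omega^\infty\bS$ over the point $1$. By adjunction there are natural maps $\Sigma^\infty_+E_y\to\cN_y$. A choice of a point in $E_y$ identifies $E_y$ with $\Omega^\infty D_y$, and identifies this map with the sum of $\id_{\bS}$ and the counit $\Sigma^\infty\Omega^\infty D_y\to D_y$. By Freudenthal's theorem its fiber is $(2N-1)$-connective.

Let $F$ be the fiber of $E\to X$. The map $F\to K\times S^1$ has $(N-1)$-connected fibers, so $\pi_1F=\mathbb{Z}$. The suspension spectrum of the universal cover $\widetilde F$ is the colimit of $\Sigma^\infty_+E_y$ over $K$. Hence in degrees less than $2N-1$ the homology of $\widetilde F$ is the one found in Step 1. By (\ref{range}), the $\Lambda$-modules $H_i(\widetilde F)$ are finitely generated for $i\leq n$, and
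\begin{equation}\label{gap}
H_i(\widetilde F)=0\quad\hbox{for}\quad n<i\leq n+d+3.
\end{equation}

\smallskip
{\noindent\it Step 3: truncating the fiber.}
Start with a map $S^1\to F$ generating $\pi_1F$ and attach cells. By the relative Hurewicz theorem, finitely many cells suffice in each dimension up to $n+1$. We get a finite complex $F'$ of dimension at most $n+1$ and an $(n+1)$-connected map $F'\to F$. By (\ref{gap}),
$$
\pi_{n+2}(F,F')\cong H_{n+2}(\widetilde F,\widetilde F')\cong H_{n+1}(\widetilde F').
$$
The last module is the kernel of a map of finitely generated free $\Lambda$-modules. The ring $\Lambda$ has global dimension two and $K_0(\Lambda)=\mathbb{Z}$, so this kernel is stably free. Wedging finitely many $(n+1)$-spheres onto $F'$, we make it free. Now attach $(n+2)$-cells along a basis.

The result is a finite complex $F_1$ of dimension at most $n+2$ with a map $g\colon F_1\to F$. On universal covers $g$ is a homology isomorphism in degrees at most $n$, and $H_i(\widetilde F_1)=0$ for $i>n$. By (\ref{gap}), the map $g$ is $(n+d+3)$-connected.

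\smallskip
{\noindent\it Step 4: truncating all fibers at once.}
Denote by $\Map'(F_1,F)$ the space of $(n+d+3)$-connected maps. Composition with $g$ is a $(d+1)$-connected map $\Map(F_1,F_1)\to\Map(F_1,F)$. The preimage of $\Map'(F_1,F)$ is the space $\hAut(F_1)$ of self-equivalences, by Whitehead's theorem applied to $\widetilde F_1$. It follows that the homotopy quotient of $\Map'(F_1,F)$ by $\hAut(F_1)$ is $d$-connected.

This quotient classifies spaces equivalent to $F_1$ equipped with an $(n+d+3)$-connected map to $F$. Performing the construction in every fiber of $E\to X$, we obtain a fibration over $X$ with $d$-connected fiber. It has a section. Such a section is a fibration $E_1\to X$ with fiber $F_1$, together with a map $E_1\to E$ over $X$. Since $E$ maps to $P$ over $X$, the fibration $E_1$ splits $\tau$. It remains to apply Lemma \ref{smoothing}.$\quad\square$

\section{Twists over Moore spaces}

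In this section we construct the object $\cM$ for suitable twists over Moore spaces. The main step is a statement about modules over an arbitrary commutative ring spectrum.

\subsection{A rescaled cell module}

We denote by $\eta\in\pi_1\bS$ the Hopf class.

\begin{proposition}\label{module}
Let $R$ be an $E_\infty$-ring with an augmentation $R\to\bS$. Let $\theta\in\pi_{2m-1}R$ satisfy $\eta\theta=0$ and have augmentation zero. Let $q\geq2$, and let $s$ be an integer divisible by every prime divisor of $q$. Then there are $n\geq1$ and an $R$-module $M$ such that
\begin{itemize}
\item $M$ is an iterated extension of the modules $\Sigma^{2mj}R$, $0\leq j<n$;
\item $M\otimes_R\bS\simeq\bigoplus_{0\leq j<n}\Sigma^{2mj}\bS$;
\item $s\theta\cdot\id_M$ is divisible by $q$ in $\pi_{2m-1}\End_R(M)$.
\end{itemize}
\end{proposition}
{\noindent\it Proof.\;}
By \cite{Burklund}, the Moore spectrum $\bS/p^a$ is an $E_2$-ring for every prime $p$ and every $a\geq5$. Replacing $q$ by $q^5$, we may assume that $\bS/q$ is an $E_2$-ring. Choose $r\geq1$ with $q\mid s^r$ and put $n:=q^r$.

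\smallskip
{\noindent\it Step 1: a filtered algebra.}
A filtered $R$-module is a diagram $\cdots\to N_j\to N_{j+1}\to\cdots$, $j\in\mathbb{Z}$. Filtered modules form a symmetric monoidal category, and the functor $\gr$ is symmetric monoidal and preserves colimits (see \cite{Lurie}). The unit $\one$ equals $R$ in filtrations $j\geq0$ and is zero otherwise. Put $N(k)_j:=N_{j-k}$. The structure maps give a natural map $t\colon N(1)\to N$.

Let $C$ be the cofiber of $t\theta\colon\Sigma^{2m-1}\one(1)\to\one$. Let $A$ be the free $E_1$-algebra on the pointed object $\one\to C$. Since $t$ is zero on associated graded objects, $\gr A$ is the tensor algebra on a copy of $\Sigma^{2m}R$ placed in grading $1$. Thus
$$
A_j/A_{j-1}\simeq\Sigma^{2mj}R\quad(j\geq0),\qquad\pi_*\gr A=(\pi_*R)[u],\quad|u|=2m.
$$
The unit of $A$ factors through $C$. Therefore the map $t\theta\colon\Sigma^{2m-1}A(1)\to A$ is null.

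For a filtered module $N$ define $N^{\leq k}$ by $(N^{\leq k})_j:=N_{\min(j,k)}$. If a filtered module is constant in filtrations $j\geq k$, then every map from it to $N$ factors through $N^{\leq k}$. Put $A':=A^{\leq n-1}$. This is an iterated extension of the objects $\Sigma^{2mj}\one(j)$, $0\leq j<n$.

The map $t\theta\colon\Sigma^{2m-1}A'(1)\to A'$ becomes null in $A$, so it lifts to $\Sigma^{-1}(A/A')$. Its source is constant in filtrations $j\geq n$, and $(A/A')^{\leq n}=\Sigma^{2mn}\one(n)$. Hence
\begin{equation}\label{factor}
t\theta\cdot\id_{A'}\quad\hbox{factors through a map}\quad w\colon\Sigma^{2mn-1}\one(n)\to A',
\end{equation}
where $w$ corresponds to the boundary $\partial(u^n)\in\pi_{2mn-1}(A_{n-1})$.

\smallskip
{\noindent\it Step 2: the attaching map modulo $q$.}
The filtered ring spectrum $A/q:=A\otimes\bS/q$ has a multiplicative spectral sequence with first page $\pi_*(R/q)[u]$. This ring is graded commutative and is annihilated by $q$. If an element $x$ of even degree survives to the $k$-th page, then $d_k(x^q)=qx^{q-1}d_k(x)=0$. By induction, $u^n=u^{q^r}$ survives to the $r$-th page. This means that it lifts to $\pi_{2mn}((A_n/A_{n-r})/q)$.

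Consequently the image of $\partial(u^n)$ in $\pi_*(A_{n-1}/q)$ comes from $\pi_*(A_{n-r}/q)$. In terms of filtered modules, the composite of $w$ with $A'\to A'/q$ factors as
\begin{equation}\label{deep}
\Sigma^{2mn-1}\one(n)\stackrel{t^r}{\longrightarrow}\Sigma^{2mn-1}\one(n-r)\longrightarrow A'/q.
\end{equation}

\smallskip
{\noindent\it Step 3: substituting $s$ for $t$.}
Let $W$ be the tower of $R$-modules with $W_j=R$ and with all maps $W_{j+1}\to W_j$ equal to $s$. For a filtered module $N$ consider the coend
$$
\rho(N):=\int^{j}W_j\otimes_RN_j.
$$
The functor $\rho$ is $R$-linear and preserves colimits. It takes $\one(j)$ to $W_j=R$, and it takes $t\colon\one(j+1)\to\one(j)$ to multiplication by $s$. The tower $W$ is invariant under the shift of indices, so $\rho(N(1))\simeq\rho(N)$. We claim that, under this identification,
\begin{equation}\label{substitution}
\rho(t\theta\cdot\id_N)\simeq s\theta\cdot\id_{\rho(N)}.
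\end{equation}

Indeed, $\rho(t)$ is induced by the endomorphism $t_W$ of $W$ formed by its structure maps. It suffices to show that $\theta(t_W-s)=0$ in $\pi_*\End_R(W)$. There is a fiber sequence
$$
\Sigma^{-1}\prod_jR\longrightarrow\End_R(W)\longrightarrow\prod_jR,
$$
in which the second map records the components of a map of towers. The tower $W$ and the map $t_W-s$ are defined over $\bS$, and all components of this map are null. So $t_W-s$ comes from an element of $\prod_j\pi_1\bS$. Since $\eta\theta=0$, the claim follows.

Now put $M:=\rho(A')$. The first required property is clear. After base change along $R\to\bS$ the element $\theta$ becomes zero, and $A$ becomes $\bigoplus_{j\geq0}\Sigma^{2mj}\one(j)$. This gives the second property.

By (\ref{factor}) and (\ref{substitution}), the map $s\theta\cdot\id_M$ factors through $\rho(w)\in\pi_{2mn-1}M$. By (\ref{deep}), the image of $\rho(w)$ in $\pi_*(M/q)$ is a multiple of $s^r$. It is zero, because $q\mid s^r$ and $M/q$ is a module over $\bS/q$. Thus the composite of $s\theta\cdot\id_M$ with $M\to M/q$ is null, which is the third property.$\quad\square$

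\subsection{The splitting bundle}

\begin{theorem}\label{moore}
If $s$ is divisible by every prime divisor of $q$, then the twist $s\kappa^*\sigma_m$ over $X_{m,q}$ is splittable.
\end{theorem}
{\noindent\it Proof.\;}
Put $G:=\Omega K$ and $R:=\Sigma^\infty_+G$. This is a connective augmented $E_\infty$-ring. Taking the stalk at the base point identifies $\Sp^K$ with $\Mod_R$, and the colimit over $K$ with the functor $M\mapsto M\otimes_R\bS$.

The translation by $k\in K$ acts on $\Sp^K$ as convolution with $k_!\bS$. In terms of modules, this is the tensor product with the invertible module given by the map $K={\rm B}G\to{\rm B}\GL_1(R)$. So the induced map $G\to\Aut_R(M)$ is the multiplication through $G\to\GL_1(R)$.

Let $\theta\in\pi_{2m-1}R=\pi_{2m-1}\GL_1(R)$ be the image of $\sigma_m\in\pi_{2m+1}B=\pi_{2m-1}G$. Its augmentation is zero. Also $\eta\theta=0$, because $\pi_{2m}G=0$. Let $M$ be the module given by Proposition \ref{module}.

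Write $X_{m,q}=\Sigma Y$ and $Y=\Sigma Z$, where $Z=S^{2m-2}\cup_qe^{2m-1}$. The principal fibration $P$ of our twist is glued from trivial fibrations over two cones by means of a map $a\colon Y\to K$. The functor $Q\mapsto\Sp^Q$ takes colimits of spaces to limits. Hence $M$ extends from the fiber $K$ to an object $\cM\in\Sp^P$ as soon as the family $y\mapsto a(y)\cdot M$ of its translates is equivalent to the constant family.

This family is classified by a map $Y\to{\rm B}\Aut_R(M)$. Its adjoint is the composite
$$
Z\longrightarrow S^{2m-1}\longrightarrow\Aut_R(M)
$$
of the collapse map and the element $\pm s\theta\cdot\id_M$ of $\pi_{2m-1}\Aut_R(M)=\pi_{2m-1}\End_R(M)$. This element is divisible by $q$, so the composite is null-homotopic. Thus $\cM$ exists. It is connective, and the stalk of $\pi_!\cM$ is $M\otimes_R\bS$, a finite sum of spheres containing $\bS$. Now apply Theorem \ref{criterion}.$\quad\square$

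\section{Application: the generalized Brauer group}

In this section we pass from Moore spaces to arbitrary finite complexes, and then compare the existence theorem with the obstruction of Section 1.

\subsection{Arbitrary finite complexes}

\begin{lemma}\label{throughmoore}
Suppose that $f\colon X\to S^{2m+1}$, $m\geq2$, is zero on reduced rational cohomology. Then $f$ factors up to homotopy through $\kappa\colon X_{m,q}\to S^{2m+1}$ for some $q$, and hence for every multiple of this $q$.
\end{lemma}
{\noindent\it Proof.\;}
There are maps $X_{m,q}\to X_{m,qq'}$ compatible with $\kappa$, of degree $q'$ on the bottom cell and of degree $1$ on the top cell. Let $X_\infty$ be the telescope of the spaces $X_{m,k!}$. It is a Moore space for the group $\mathbb{Q}/\mathbb{Z}$, and $X_\infty\to S^{2m+1}$ is an isomorphism on $\mathbb{F}_p$-homology for all $p$.

Let $\Phi$ be the homotopy fiber of the rationalization $S^{2m+1}\to K(\mathbb{Q},2m+1)$. The map from $X_\infty$ lifts to $\Phi$. Both $X_\infty$ and $\Phi$ are simply connected and rationally acyclic, and $\Phi\to S^{2m+1}$ is also an isomorphism on $\mathbb{F}_p$-homology for all $p$. Hence $X_\infty\simeq\Phi$. By assumption $f$ lifts to $\Phi$. Since $X$ is finite, the lift factors through a finite stage of the telescope.$\quad\square$

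\begin{lemma}\label{spheres}
For every $d$ there is an integer $c(d)\geq1$ with the following property. If $\dim X\leq d$ and $\tau\in\mathfrak{bsu}^1_\otimes(X)$, then for $c=c(d)$ we have
\begin{equation}\label{sum}
c\,\tau=\sum_{m\geq2}f_m^*\sigma_m
\end{equation}
for some finite collection of maps $f_m\colon X\to S^{2m+1}$. If $p$ is a prime and $\dim X\leq2p+2$, then such a formula also holds with some $c$ prime to $p$.
\end{lemma}
{\noindent\it Proof.\;}
For the first assertion it suffices to consider the tautological twist $\iota$ over a finite $d$-skeleton of $B$. On a finite complex, every cohomology class of odd degree has a nonzero multiple which is induced from a sphere \cite{Serre}. By (\ref{rational}), there are $c'\geq1$ and maps $g_m$ such that $c'\iota-\sum g_m^*\sigma_m$ has finite order, say $c''$. Compose each $g_m$ with a map of degree $c''$ and put $c(d):=c'c''$.

For the second assertion consider the sum of the $\sigma_m$ as a map $\prod_{2\leq m\leq p}S^{2m+1}\to B$. The groups $\pi_i(S^{2m+1})$ have no $p$-torsion for $i<2m+2p-2$ \cite{Serre}, and $\pi_{2p+2}B=0$. So this map is $(2p+2)$-connected after localization at $p$. Therefore $\tau$ lifts to the product of the localized spheres. A localized sphere is a telescope of maps of degree prime to $p$, and $X$ maps to a finite stage of it. This gives (\ref{sum}) in the localized group, with $c$ prime to $p$. A further multiplication by an integer prime to $p$ gives an actual equality.$\quad\square$

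\begin{theorem}\label{existence}
Let $X$ be a connected finite $CW$-complex of dimension $d$, and let $\tau\in\GBr(X)$ have order a power of a prime $p$. Then $p\,c(d)\,\tau$ is splittable. If $d\leq2p+2$, then $p\tau$ is splittable.
\end{theorem}
{\noindent\it Proof.\;}
The classical part of $\tau$ is splittable, so we may assume that $\tau=\tau^h$. Write $c\tau$ in the form (\ref{sum}). Since $\tau$ has finite order, (\ref{rational}) shows that every $f_m$ is zero on reduced rational cohomology. By Lemma \ref{throughmoore}, the maps $f_m$ factor through the spaces $X_{m,q}$ for a common $q=p^ab$, where $p\nmid b$.

By Theorem \ref{moore} with $s=pb$, each twist $pb\,f_m^*\sigma_m$ is splittable. Hence so is $pbc\,\tau$. The integer $b$ is invertible modulo the order of $\tau$, so $pc\,\tau$ is splittable. If $d\leq2p+2$, we can take $c$ prime to $p$ and remove it in the same way.$\quad\square$

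\begin{corollary}
The $p$-primary component of the quotient of $\GBr(X)$ by the subgroup of splittable twists is annihilated by $p\,c(\dim X)$. If $\dim X\leq2p+2$, it is annihilated by $p$.
\end{corollary}

\subsection{Suspensions}

\begin{theorem}\label{classification}
Let $X=\Sigma Y$, where $Y$ is a connected finite $CW$-complex. A twist of infinite order over $X$ is not split by any fibration with finite-dimensional fiber.

Let $\tau\in\GBr(X)$. Suppose either that $X=X_{m,q}$, or that $2p\geq\dim X$ for every prime $p$ dividing the order of $\tau^h$. Then the following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $\tau$ is split by a bundle of closed smooth manifolds;
\item[\rm(b)] $\tau$ is split by a fibration with finite-dimensional fiber;
\item[\rm(c)] $\tau^h$ is divisible in $\GBr(X)$ by every prime.
\end{itemize}
\end{theorem}
{\noindent\it Proof.\;}
A twist over $\Sigma Y$ corresponds to the map $Y\to\BU_\otimes$ obtained by restricting $\Omega\tau$ along $Y\to\Omega\Sigma Y$. If this map is zero on reduced rational homology, the twist has finite order. So the first assertion follows from Theorem \ref{obstruction}.

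The implication (a)$\Rightarrow$(b) is clear. Assume (c). For $X=X_{m,q}$ this means that $\tau$ is a multiple of $s\kappa^*\sigma_m$, where $s$ is the product of the prime divisors of $q$. So (a) follows from Theorem \ref{moore}. In the other case, each nonzero $p$-primary component of $\tau^h$ has the form $p\tau'$, where $\tau'$ has order a power of $p$. So (a) follows from Theorem \ref{existence}.

Assume (b). It suffices to prove that $\tau^h$ is divisible by each prime $p$ dividing its order. (A solution of $p\tau'=\tau^h$ automatically has finite order.) Divisibility by $p$ can be checked after localization at $p$. By the Adams--Priddy theorem, $\tau^h$ then corresponds to an element $y$ of the additive group $[Y,\BSU_{(p)}]$. By Theorem \ref{obstruction}, the map $y$ is zero on reduced $\mathbb{F}_p$-homology and on reduced $K(1)$-homology. By duality over the coefficient fields, it is zero on the corresponding reduced cohomology groups.

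Suppose that $X=X_{m,q}$. Then $H^1(Y;\mathbb{Z})=H^2(Y;\mathbb{Z})=0$, so $[Y,\BSU_{(p)}]=\widetilde K^0(Y)_{(p)}$. The spectrum of complex $K$-theory modulo $p$ is a sum of shifts of $K(1)$. Hence $y$ vanishes in $\widetilde K^0(Y;\mathbb{Z}/p\mathbb{Z})$, that is, $y$ is divisible by $p$.

Suppose that $\dim Y\leq2p-1$. Consider the Newton classes $s_m$, $2\leq m<p$, which are the power sums of the Chern roots. They are additive, and $s_m$ takes the value $\pm m!$ on a generator of $\pi_{2m}\BSU$. So they define a $2p$-connected map from $\BSU_{(p)}$ to a product of Eilenberg--MacLane spaces, and an isomorphism of groups
$$
[Y,\BSU_{(p)}]\cong\bigoplus_{2\leq m<p}H^{2m}(Y;\mathbb{Z}_{(p)}).
$$
Every class $s_m(y)$ vanishes modulo $p$. Hence $y$ is divisible by $p$.$\quad\square$

\begin{remark}
For $X=X_{m,p^r}$ the subgroup of splittable twists has index exactly $p$. So the factor $p$ in Theorem \ref{existence} cannot be omitted for any prime. Note also that the order of a twist does not decide the question: the twists of order $p$ are splittable over $X_{m,p^2}$ and are not splittable over $X_{m,p}$.
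\end{remark}

\subsection{Twists of infinite order}

For twists of infinite order we can give a criterion up to multiples. Its necessity in degree three is essentially the result of \cite{MS}.

\begin{proposition}
Let $X$ be simply connected. A twist $\tau$ over $X$ has a splittable multiple $k\tau$, $k\geq1$, if and only if its pull-back along every map from a sphere to $X$ is zero.
\end{proposition}
{\noindent\it Proof.\;}
Suppose that $k\tau$ is splittable. By Theorem \ref{obstruction}, $\Omega(k\tau)$ is zero on reduced rational homology. The Hurewicz map of $\BU_\otimes$ to rational homology is injective. So $k\tau$ is zero on homotopy groups, and so is $\tau$, since the homotopy groups of $\BU_\otimes$ are torsion free.

For the converse put $d:=\dim X$. We first kill the rational cohomology in even degrees up to $d$. The group $H^2$ is killed by successive circle bundles with primitive Euler classes, and their total spaces remain simply connected.

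Let $0\neq x\in H^{2j}(X;\mathbb{Q})$, $j\geq2$. The Chern character gives a vector bundle, of some rank $l\geq j$, whose class $c_j$ is a nonzero multiple of $x$. Take the associated Stiefel bundle with fiber $\U(l)/\U(j-1)$. By the Serre spectral sequence, passing to its total space does not change the cohomology in degrees at most $2j-2$, and replaces $H^{2j}$ by its quotient by $x$.

Repeating this, we obtain a fibration $E\to X$ with fiber of finite homotopy type, such that $E$ is simply connected and $H^{2j}(E;\mathbb{Q})=0$ for $0<2j\leq d$.

We claim that $H_i(E;\mathbb{Q})$ is spanned by spherical classes for $0<i\leq d$. Let $i$ be odd. By induction there is a map $W\to E$ from a wedge of odd spheres of dimension less than $i$ which is a rational homology isomorphism in degrees less than $i$. Then $\pi_i(E,W)\otimes\mathbb{Q}\cong H_i(E;\mathbb{Q})$. The rational homotopy of a wedge of odd spheres lies in odd degrees, so $\pi_{i-1}(W)\otimes\mathbb{Q}=0$. This proves the claim.

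The rational components of $\tau$ have degrees at most $d$ and vanish on spherical classes. Hence they vanish on $E$. So the pull-back of $\tau$ to $E$ has finite order $k$, and $k\tau$ is splittable by Lemma \ref{smoothing}.$\quad\square$

\begin{remark}
Two questions are left open. We do not know the least possible value of $c(d)$. Nor do we know which torsion twists not covered by Theorem \ref{existence} are splittable over a complex that is not a suspension. For simply connected complexes, Theorem \ref{criterion} reduces both questions to stable homotopy theory.
\end{remark}

\end{document}
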